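\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\termdefine}[1]{\textbf{#1}}

\begin{document}

\title{A short proof of a lower bound for the $n$-queens problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Luria and Simkin, and independently Bowtell and Keevash, proved that the $n$-queens puzzle has at least $\left((1-o(1))ne^{-3}\right)^n$ solutions. We give a short, self-contained proof. We pass over the board once and toss a coin at each square to decide whether it receives a queen. The biases of the coins follow a rule from online edge coloring, which turns the relevant statistics into martingales. One elementary tail bound then shows both that the board is almost filled and that a few local exchanges finish the job. No outcome of the coins is too likely, so there must be many solutions.
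\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

A set of $n$ squares of the $n\times n$ chessboard is an \termdefine{$n$-queens configuration} if no two of them lie in a common row, column, or diagonal. We write $\mQ(n)$ for the number of these sets. Their study goes back to 1848 and is surveyed by Bell and Stevens \cite{BS}.

Rivin, Vardi, and Zimmermann \cite{RVZ} conjectured that $\log\mQ(n)$ has order $n\log n$. This was confirmed by the following theorem, due to Luria and Simkin \cite[Theorem 1.1]{LS} and, independently, to Bowtell and Keevash \cite{BK}.

\begin{thm}\label{thm:main}
	As $n\to\infty$,
	\[
	\mQ(n)\geq\left((1-o(1))\frac{n}{e^3}\right)^n.
	\]
\end{thm}

Simkin \cite{S} later showed that $\mQ(n)^{1/n}/n\to e^{-\alpha}$ for a constant $\alpha\approx1.94$. The papers \cite{BK,S} prove much more than Theorem \ref{thm:main} and are correspondingly longer. The simplest earlier proof that we know of is the one in \cite{LS}. It follows a random greedy process on the toroidal board by the differential equation method, and then completes the result by exchanges called absorbers. To find the absorbers, it singles out a ``safe'' subclass, couples the process with a binomial random set, and applies a bounded-differences inequality.

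The purpose of this note is to give a simpler proof. We keep the absorbers but replace the greedy process. Every row, column, and diagonal carries a weight, which drops to zero when a queen lands on it and otherwise grows just enough to preserve its expectation. A square receives a queen with probability proportional to the product of its four weights. Everything we need to track is then a martingale or a submartingale exactly, so no error terms have to be propagated. The unequal lengths of the diagonals cause no difficulty, so the torus is not needed. The weights also count the absorbers directly, so neither safe absorbers nor a coupling is needed. The only probabilistic tool is Markov's inequality.

Two ingredients are borrowed. The reweighting rule and the martingale in the proof of Proposition \ref{prop:weights}(a) are adapted from Blikstad, Svensson, Vintan, and Wajc \cite{BSVW}, who used them for online matching in graphs. The exchange and Lemma \ref{lem:completion} are from \cite{LS}, as is the idea of keeping away from the longest diagonals. What we add is the use of these weights on the chessboard, the submartingale that counts absorbers (Lemma \ref{lem:absorbers}), and the resulting enumeration. All steps, including the borrowed ones, are proved in full.

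Section \ref{sec:construction} describes the two phases of the construction, and Sections \ref{sec:weights} and \ref{sec:absorbers} analyze them. The count is in Section \ref{sec:count}. In Section \ref{sec:remarks} we show that a few more lines improve $e^{-3}$ to $e^{-2}$.

\subsection{Notation and terminology}

The board is $[n]^2$, where $[n]=\{1,\ldots,n\}$, and the position $(x,y)$ lies in row $x$ and column $y$. A \termdefine{diagonal} consists of all positions with a given value of $x+y$, or with a given value of $x-y$. A \termdefine{line} is a row, column, or diagonal. There are fewer than $6n$ lines, each with at most $n$ positions. Each position lies on four lines, and two distinct lines share at most one position. A \termdefine{partial configuration} is a set of positions, called queens, with at most one on each line. A line containing a queen is \termdefine{occupied}.

We always take $n$ to be large, and $a=b\pm c$ means $|a-b|\leq c$. In this note an event holds \termdefine{with high probability} (\termdefine{w.h.p.}) if it fails with probability at most $\exp(-\Omega(n^{0.3}))$. All implied constants are absolute, so the intersection of $O(n^2)$ such events also holds w.h.p.

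\section{A weighted construction of $n$-queens configurations}\label{sec:construction}

Let
\[
s=n^{0.99},\qquad N=n+2s,\qquad K=N/s=n^{0.01}+2.
\]
The first phase builds a random partial configuration.

\begin{algorithm}\label{alg:sweep}\hfill
	\begin{itemize}
		\item Start with $Q=\emptyset$, and give every line $\ell$ the weight $w(\ell)=1$.
		\item Visit the positions in lexicographic order, that is, row by row. At position $v$:
		\begin{itemize}
			\item Let $p_v=\frac1N\prod_{\ell\ni v}w(\ell)$. Toss a coin $\xi_v\in\{0,1\}$ that equals $1$ with probability $p_v$, and add $v$ to $Q$ if $\xi_v=1$.
			\item Multiply the weight of each line through $v$ by $\theta_v=(1-\xi_v)/(1-p_v)$.
			\item If some weight now exceeds $K$, abort.
		\end{itemize}
	\end{itemize}
\end{algorithm}

Whenever a visit begins, all weights are at most $K$. Hence $p_v\leq K^4/N\leq n^{-0.9}$, and the algorithm is well defined. A line has weight zero precisely when it is occupied, so $Q$ is always a partial configuration.

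The second phase fills the remaining rows and columns. Fix a position $(r,c)$. For $u=(x,y)$, let $D(u)=D_{r,c}(u)$ be the set of diagonals that pass through $(r,y)$ or $(x,c)$. If $u$ shares no line with $(r,c)$, then these four positions are the corners of a rectangle that is not a square. In that case $D(u)$ consists of four distinct diagonals, none of which contains $u$.

A queen $u$ of a partial configuration is an \termdefine{absorber for $(r,c)$} if it shares no line with $(r,c)$ and all diagonals in $D(u)$ are unoccupied. If row $r$ and column $c$ are unoccupied, we may exchange such a queen $(x,y)$ for the two queens $(r,y)$ and $(x,c)$. This gives a partial configuration that occupies the same rows and columns as before, together with row $r$ and column $c$.

\begin{algorithm}\label{alg:absorb}\hfill
	\begin{itemize}
		\item Start with the output $Q$ of Algorithm \ref{alg:sweep}. List its unoccupied rows as $r_1<\cdots<r_k$ and its unoccupied columns as $c_1<\cdots<c_k$.
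		\item For $i=1,\ldots,k$, take the first absorber for $(r_i,c_i)$ in the current partial configuration and perform the exchange. If there is none, abort.
	\end{itemize}
\end{algorithm}

If all $k$ exchanges are performed, we obtain an $n$-queens configuration $Q^*$ with $|Q\triangle Q^*|\leq3k$.

\section{Random queens on a weighted board}\label{sec:weights}

The weight of an unoccupied line turns out to be essentially determined by the number of its positions that have been visited.

\begin{prop}\label{prop:weights}
	W.h.p.\ Algorithm \ref{alg:sweep} has the following properties.
	\begin{enumerate}
		\item At all times, each unoccupied line $\ell$ with exactly $j$ visited positions satisfies $N/w(\ell)=N-j\pm s$.
		\item The algorithm does not abort, and its output has $|Q|\geq n-3s$.
	\end{enumerate}
\end{prop}

We use the following tail bound, here and in Section \ref{sec:absorbers}. Its proof is the standard exponential moment argument (compare \cite{F}).

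\begin{lem}\label{lem:tail}
	Let $X$ be a real quantity that is updated during Algorithm \ref{alg:sweep}. Write $X_0$ for its initial value and $X_{\mathrm{end}}$ for its value when the algorithm finishes or aborts. Suppose that the increment of $X$ during the visit to each $v$ is at least $a_v(\xi_v-p_v)$, where $a_v$ is determined by the earlier coins and $|a_v|\leq n^{0.1}$. Then w.h.p.\ $X_{\mathrm{end}}\geq X_0-s$. If the increments equal $a_v(\xi_v-p_v)$, then w.h.p.\ $X_{\mathrm{end}}=X_0\pm s$.
\end{lem}

\begin{proof}
	Put $a_v=p_v=\xi_v=0$ if $v$ is never visited, and let $\lambda=n^{-2/3}$. Since $e^z\leq1+z+z^2$ for $|z|\leq1$,
	\[
	\E\left[e^{-\lambda a_v(\xi_v-p_v)}\,\middle|\,\text{earlier coins}\right]\leq1+\lambda^2a_v^2p_v\leq1+n^{-4/3+0.2-0.9}\leq e^{1/n^2}.
	\]
	Applying this successively to the $n^2$ positions gives $\E\, e^{\lambda(X_0-X_{\mathrm{end}})}\leq e$. By Markov's inequality, $\Prob[X_{\mathrm{end}}<X_0-s]\leq e^{1-\lambda s}\leq\exp(-n^{0.3})$. For the last assertion, apply this to both $X$ and $-X$.
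\end{proof}

Our quantities will have increments of this form because multiplying a number $A$ by $\theta_v$ adds to it
\begin{equation}\label{eq:step}
	(\theta_v-1)A=-\frac{A}{1-p_v}\,(\xi_v-p_v).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
	(a) Fix a line $\ell$ and $j\leq|\ell|$. For $u\in\ell$, let $q_u$ be the product of the weights of the other three lines through $u$. We update $q_u$ until the visit to $u$ begins, and freeze it from then on. Let $X$ be the sum of $q_u$ over the first $j$ positions of $\ell$, so that $X_0=j$.

	A visit to $v$ can change $q_u$ only if $u$ comes after $v$ and the two lie on a common line other than $\ell$. Each such line through $v$ meets $\ell$ at most once, so at most four terms are affected. Since $u$ and $v$ share only one line, each affected term is multiplied by exactly $\theta_v$. The increment of $X$ is therefore \eqref{eq:step} with $0\leq A\leq4K^3$. By Lemma \ref{lem:tail}, w.h.p.\ $X_{\mathrm{end}}=j\pm s$ for all $\ell$ and $j$ simultaneously.

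	If $\ell$ is still unoccupied after the visit to some $u\in\ell$, then that visit multiplied $N/w(\ell)$ by $1-p_u$. In other words, it subtracted $Np_u/w(\ell)=q_u$. Hence, if $\ell$ is unoccupied after $j$ of its positions have been visited, then $N/w(\ell)=N-X$. By that time all terms of $X$ are frozen, so $X=X_{\mathrm{end}}=j\pm s$.

	(b) When (a) holds, every line with $j$ visited positions, occupied or not, satisfies
	\begin{equation}\label{eq:weight}
		w(\ell)\leq\frac{N}{n-j+s}.
	\end{equation}
	This is at most $K$, so the algorithm does not abort. Now consider the total weight of the rows. It starts at $n$, and its increments are \eqref{eq:step} with $0\leq A\leq K$. By Lemma \ref{lem:tail}, w.h.p.\ it ends at most at $n+s\leq N$. By (a) with $j=n$, each unoccupied row ends with weight at least $N/(3s)$. So there are at most $3s$ such rows.
\end{proof}

\section{Absorbers}\label{sec:absorbers}

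We show first that a large supply of absorbers lasts through Algorithm \ref{alg:absorb}, and then that $Q$ has such a supply. Both proofs rest on one geometric fact.

\begin{obs}\label{obs:cover}
	Fix positions $(r,c)$ and $v$. The positions $u$ for which some diagonal of $D(u)$ contains $v$ can be covered by two rows and two columns. Indeed, the diagonals through $v$ contain at most two positions of the form $(r,y)$ and at most two of the form $(x,c)$.
\end{obs}

\begin{lem}\label{lem:completion}
	If $|Q|=n-k$ and $Q$ has at least $9k$ absorbers for every position, then Algorithm \ref{alg:absorb} performs all $k$ exchanges.
\end{lem}

\begin{proof}
	Consider the absorbers for $(r_i,c_i)$ in $Q$. Each earlier exchange removes at most one of them from the board. It also adds two queens, and by Observation \ref{obs:cover} each of these spoils at most four of them. Thus at least $9k-9(i-1)>0$ are still absorbers at step $i$.
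\end{proof}

\begin{lem}\label{lem:absorbers}
	W.h.p.\ $Q$ has at least $10^{-5}n$ absorbers for every position.
\end{lem}

The idea is to count each absorber $u$ with the product of the weights in $D(u)$. This weighted count is the final value of a submartingale. If we use only short diagonals, it exceeds the true count by at most a constant factor.

\begin{proof}
	Fix $(r,c)$. Call a diagonal \termdefine{short} if it has at most $0.9n$ positions. Let $U$ be the set of positions $u$ that share no line with $(r,c)$ and for which all diagonals in $D(u)$ are short. At most $0.4n+2$ diagonals are not short, and each meets row $r$ and column $c$ at most once. Therefore
	\[
	|U|\geq(0.6n-2)^2-4n\geq n^2/3.
	\]
	During Algorithm \ref{alg:sweep} we track
	\[
	X=\sum_{u\in U}\pi_u\prod_{d\in D(u)}w(d),\qquad\text{where}\quad
	\pi_u=\begin{cases}
		\frac1N\prod_{\ell\ni u}w(\ell)&\text{before the visit to $u$,}\\[2pt]
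		\xi_u&\text{after it.}
	\end{cases}
	\]
	Its initial value is $X_0=|U|/N\geq n/4$. The visit to a position $v$ has two effects on $X$.
	\begin{itemize}
		\item If $v\in U$, then $\pi_v$ changes from $p_v$ to $\xi_v$. No diagonal of $D(v)$ contains $v$, so the term of $v$ has increment $B(\xi_v-p_v)$, where $B=\prod_{d\in D(v)}w(d)\leq K^4$. If $v\notin U$, put $B=0$.

		\item Any other term is multiplied by $\theta_v^i$, where $i$ is the number of lines through $v$ whose weights appear in it. Let $A$ be the sum, just before the visit, of those terms that have $i\geq1$. Either $\theta_v=0$ or $\theta_v\geq1$, so $\theta_v^i\geq\theta_v$ for $i\geq1$. Hence these terms have total increment at least $(\theta_v-1)A$.
	\end{itemize}
	Let us bound $A$. An unvisited $u$ contributes only if it lies on one of the four lines through $v$ or one of the four lines from Observation \ref{obs:cover}. This gives at most $8n$ terms, each at most $K^8/N$. A visited $u$ contributes only if it is a queen on one of the four lines from Observation \ref{obs:cover}. This gives at most four terms, each at most $K^4$. So $A\leq12K^8$.

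	By \eqref{eq:step}, the increment of $X$ is at least $a_v(\xi_v-p_v)$ with $a_v=B-A/(1-p_v)$, and $|a_v|\leq24K^8\leq n^{0.1}$. Lemma \ref{lem:tail} shows that w.h.p.\ $X_{\mathrm{end}}\geq n/4-s\geq n/10$.

	By Proposition \ref{prop:weights} we may also assume that every position is visited and that \eqref{eq:weight} holds. Then the term of $u$ in $X_{\mathrm{end}}$ is nonzero only if $u\in Q$ and all diagonals in $D(u)$ are unoccupied, in which case $u$ is an absorber for $(r,c)$. By \eqref{eq:weight}, a short diagonal has weight at most $N/(0.1n+s)\leq10$, so each term is at most $10^4$. Hence there are at least $10^{-5}n$ absorbers for $(r,c)$. A union bound over $(r,c)$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:count}

The output of Algorithm \ref{alg:sweep} determines all the coins, and hence the entire run. Call a possible output \termdefine{good} if its run satisfies the conclusions of Proposition \ref{prop:weights} and Lemma \ref{lem:absorbers}. The good outputs have total probability at least $1/2$. We show that there are many of them by showing that each is unlikely.

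A given good output $Q$ has probability $\prod_{v\in Q}p_v\prod_{v\notin Q}(1-p_v)$, where the $p_v$ are computed along its run. Group the factors by rows. Suppose that row $x$, which we call $\rho$, contains a queen $v$, and consider the weights just before the visit to $v$. The factors of $\rho$ that precede $v$ multiply to $1/w(\rho)$, and those that follow $v$ equal $1$. Each of the other three lines through $v$ has at most $x-1$ visited positions. By \eqref{eq:weight}, the row therefore contributes
\begin{equation}\label{eq:row}
	\frac{p_v}{w(\rho)}=\frac1N\prod_{\ell\ni v,\ \ell\neq\rho}w(\ell)\leq\frac{N^2}{(n-x+1)^3}.
\end{equation}
An unoccupied row contributes at most $1$, which is at most $n$ times the right-hand side of \eqref{eq:row}. There are at most $3s$ such rows, so the probability of $Q$ is at most $n^{3s}N^{2n}/(n!)^3$.

Since $27s\leq10^{-5}n$, Lemma \ref{lem:completion} turns every good $Q$ into an $n$-queens configuration $Q^*$ with $|Q\triangle Q^*|\leq9s$. A given $Q^*$ thus arises from at most $(n^2+1)^{9s}$ good outputs. Using $n!\geq(n/e)^n$ and $N^{2n}\leq n^{2n}e^{4s}$, we conclude that
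\[
\mQ(n)\geq\frac{(n!)^3}{2\,n^{3s}N^{2n}(n^2+1)^{9s}}\geq\left(\frac{n}{e^3}\right)^ne^{-O(s\log n)}.
\]
As $s\log n=o(n)$, this proves Theorem \ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
	\item The estimate \eqref{eq:row} treats every diagonal as though it began in the first row. Without this simplification the same construction gives
	\[
	\mQ(n)\geq\left((1-o(1))\frac{n}{e^2}\right)^n,
	\]
	a bound that Simkin \cite{S} derives from his general enumeration theorem. Here is the proof.

	Let $j(\ell,v)$ be the number of positions of $\ell$ that precede $v$. Let $h(v)\geq0$ be the sum of $\log\bigl(N/(n-j(\ell,v))\bigr)$ over the column and the two diagonals through $v$, and put $h(Q)=\sum_{v\in Q}h(v)$. By \eqref{eq:weight} and the equality in \eqref{eq:row}, a good output $Q$ has probability at most $N^{-|Q|}e^{h(Q)}$.

	Until $v$ is visited, the product of its four weights is a martingale, because each earlier visit multiplies at most one of them by a factor of conditional mean $1$. Hence $\Prob[v\in Q]\leq1/N$. For $i\in[n]$, the number of positions $v$ with $n-j(\ell,v)=i$ is $n$ for columns and $2i-1$ for each direction of diagonals. Therefore
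	\begin{align*}
		\E\,h(Q)&\leq\frac1N\sum_{i=1}^n(n+4i-2)\log\frac Ni\\
		&=(1+o(1))\,n\int_0^1(1+4t)\log\frac1t\,dt=(2+o(1))n.
	\end{align*}
	By Markov's inequality, $h(Q)\leq(1+1/n)\,\E\,h(Q)$ with probability at least $1/(n+1)$. The output is good w.h.p., so the good outputs satisfying this inequality have total probability at least $1/(2n)$. Each has probability at most $n^{3s-n}e^{(2+o(1))n}$, so there are at least $n^ne^{-(2+o(1))n}$ of them. Dividing by $(n^2+1)^{9s}$ as before gives the claim.

	\item The remaining gap between $e^{-2}$ and the true constant reflects the fact that the queens of a typical configuration are not spread uniformly over the board \cite{S}. It is natural to try replacing the factor $1/N$ in Algorithm \ref{alg:sweep} by one that depends on the position. We have not pursued this here.
\end{itemize}

\end{document}
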